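# A short proof of the generic Lagrange–Dirichlet converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgos and Paternain proved that, for a real analytic potential in dimension three, an open dense subset of the non-strict local minima consists of Lyapunov unstable equilibria. Their proof uses functorial resolution of singularities. We give a proof of about two pages that uses only Weierstrass preparation and the curve selection lemma. In a separate final section we extend the theorem to every dimension, with a discrete exceptional set.

## 1. Introduction

A *mechanical system* on a real analytic manifold $M$ is a Lagrangian $L(q,v)=Q(q,v)-U(q)$. Here $Q$ is a smooth, not necessarily analytic, field of positive definite quadratic forms. A critical point $p$ of $U$ is called *stable* or *unstable* according to the Lyapunov stability of the equilibrium $(p,0)$.

Strict local minima are stable, by the Lagrange–Dirichlet theorem. We write $\mathcal N$ for the set of non-strict local minima.

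**Theorem 1** (Burgos–Paternain [BP, Theorem 1.1]). *If $\dim M=3$ and $U$ is real analytic, then $\mathcal N$ has an open dense subset all of whose points are unstable.*

### Previous results

Laloy and Peiffer [LP] proved that in dimension two every non-strict minimum of an analytic potential is unstable. Criteria in any dimension, under additional hypotheses, appear in [BMP, BP2]. A recent preprint of Yuan [Y] treats critical points that are not minima, for Euclidean kinetic energy. It does not cover non-strict minima.

The only proof of Theorem 1 that I know is the original one. It shows that a suitable Lipschitz vector field forces instability. To construct this field, it separates cases by the dimension of the set of minima and applies functorial principalization to $U$. In the main case, a field is lifted and corrected through each blow-up, then pushed down again.

### What is new

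1. The vector field is given by one explicit formula, (5) below, in the roots of a Weierstrass polynomial. No resolution of singularities is needed, and there are no cases according to the dimension of $\mathcal N$.
2. The instability criterion is proved by integrating one differential inequality. This replaces the limit curves, mollifiers and compactness arguments of [BP, §3].
3. We also prove the following stronger statement, which to my knowledge is new.

**Theorem 2.** *If $U$ is real analytic and $M$ has any dimension, the stable local minima of $U$ have no accumulation point in $M$. In particular, Theorem 1 holds in every dimension.*

Sections 2–4 contain the complete proof of Theorem 1. Section 5 is needed only for Theorem 2.

The criterion of Lemma 1, and the idea of estimating the momentum along the field, are due to Burgos and Paternain. The control of root differences comes from Zariski's theory of equisingularity; see [PT, PP]. Interpolating the motion of roots is an idea of Whitney, and related fields occur in the theory of Lipschitz stratifications [Mo, Pa]. Formula (5) is modelled on McShane's extension formula [Mc]. No result of these papers is assumed.

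### The two classical facts used for Theorem 1

**Weierstrass preparation** [GH, Ch. 0, §1]. Let $f(w,y)$ be holomorphic near $0\in\mathbb C^k\times\mathbb C$, and let $f(0,y)$ vanish to finite order $m$ at $y=0$. Then $f=uP$, where $u$ is a *unit* (holomorphic, with $u(0)\neq0$) and $P$ is a monic polynomial in $y$ with coefficients holomorphic in $w$ and $P(0,y)=y^m$. The product $P_0$ of the distinct monic irreducible factors of $P$ has the same roots as $P$, and its discriminant is not identically zero.

**Curve selection** [Ł]. Let $S$ be defined near $p$ by finitely many real analytic equations and inequalities, and let $p\in\overline S$. Then there is an analytic curve $\gamma$ with $\gamma(0)=p$ and $\gamma(\sigma)\in S$ for all small $\sigma>0$.

## 2. A Lipschitz field forces instability

Write $Vf=df(V)$. Call a point *good* for a function $f$ if, on some neighbourhood of that point, there are a nowhere zero Lipschitz vector field $V$ and a constant $C$ with
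$$|Vf|\le C|f|.$$
This condition is open and independent of coordinates.

**Lemma 1.** *A local minimum $p$ of $U$ that is good for $U-U(p)$ is unstable.*

*Proof.* Assume $U(p)=0$. In coordinates centred at $p$, write $Q=\frac12\,v\cdot G(q)v$ with $G$ symmetric. After a linear change of coordinates and a rescaling of $V$, we have $G(0)=I$ and $V(0)=e_1$. Fix a ball $B=\{|q|\le\rho\}$ on which $V$ is Lipschitz and
$$U\ge0,\qquad |VU|\le CU,\qquad G\ge\tfrac14 I,\qquad |GV-e_1|\le\tfrac14 .$$

Let $q(\tau)$ be the motion with $q(0)=0$ and $\dot q(0)=\varepsilon e_1$, where $\varepsilon>0$. Its energy is $\varepsilon^2/2$. So, as long as it stays in $B$,
$$|\dot q|\le2\varepsilon,\qquad U(q)\le\varepsilon^2/2 .$$

The momentum $J=V(q)\cdot G(q)\dot q$ is a Lipschitz function of $\tau$. By the Euler–Lagrange equations, for almost every $\tau$,
$$\dot J=\Big(\frac{d}{d\tau}V(q)\Big)\cdot G\dot q+V\cdot\partial_qQ(q,\dot q)-VU .$$
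The first two terms are $O(|\dot q|^2)$ and the third is $O(U)$. Hence $|\dot J|\le K\varepsilon^2$, with $K>0$ independent of $\varepsilon$.

Now $J(0)=\varepsilon$ and $|J-\dot q_1|=|(GV-e_1)\cdot\dot q|\le\varepsilon/2$. Therefore
$$\dot q_1(\tau)\ge\varepsilon/2-K\varepsilon^2\tau .$$
If the motion stays in $B$ until $T=1/(2K\varepsilon)$, integration gives $q_1(T)\ge1/(8K)$. So, however small $\varepsilon$ is, the motion reaches distance $\min\{\rho,1/(8K)\}$ from $p$. ∎

## 3. An explicit field

**Lemma 2.** *Let $f(t,x,y)$ be real analytic near $0\in\mathbb R^3$. Then the $t$-axis contains good points for $f$ arbitrarily close to $0$.*

*Proof.* We are free to make arbitrarily small real shifts of $t$ and to shrink neighbourhoods. If $f\equiv0$, take $V=\partial_t$.

**Step 1: preparation.** Write $f=\sum_{k\ge m}f_k(t;x,y)$, where $f_k$ is homogeneous of degree $k$ in $(x,y)$ and $f_m\not\equiv0$. After a shift of $t$ and a rotation of $(x,y)$, we have $f_m(0;0,1)\neq0$. If $m=0$, then $f(0)\ne0$ and $V=\partial_t$ works.

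Otherwise, complexify and write $f=uP$ by Weierstrass preparation, with $P$ of degree $m$ in $y$. The function $f(t,wy,y)/y^m$ is holomorphic in $(t,w,y)$ and nonzero at the origin. So $f(t,x,y)\neq0$ whenever $y\neq0$ and $t,\,y,\,x/y$ are small. Hence, for small complex $(t,x)$,
$$\text{all roots }y\text{ of }P(t,x,\cdot)\text{ are }O(|x|). \tag{1}$$

Write the discriminant of $P_0$ as $x^{\ell}\delta(t,x)$ with $\delta(t,0)\not\equiv0$. After one more shift of $t$, which preserves (1) and the identity $f=uP$, we have $\delta(0,0)\neq0$.

**Step 2: the roots.** For a small disc $D\subset\mathbb C$ about $0$, the roots of $P_0$ are simple over $D\times(D\setminus\{0\})$. They form a covering with at most $m$ sheets. The base has fundamental group $\mathbb Z$, so the substitution $x=s^N$ with $N=m!$ makes this covering trivial.

The distinct roots thus become holomorphic functions $\phi_j(t,s)$ for $s\neq0$. By (1) and Riemann's removable singularity theorem, $\phi_j=s^N\psi_j(t,s)$ with $\psi_j$ holomorphic near $0$. Moreover,
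$$\prod_{i<j}(\phi_i-\phi_j)^2=s^{\ell N}\delta(t,s^N).$$
So each $\phi_i-\phi_j$ with $i\ne j$ is a power of $s$ times a unit. Its logarithmic derivative in $t$ is therefore bounded near $0$.

Now return to real $(t,x)$. Put $s(x)=x^{1/N}$, with argument $\pi/N$ when $x<0$, and set
$$r_j(t,x)=\phi_j(t,s(x)),\qquad r_j'=\partial_tr_j .$$
We have shown that, for some multiplicities $m_j$ with sum $m$ and some constant $C$,
$$f=u\prod_j(y-r_j)^{m_j}, \tag{2}$$
$$|r_i'-r_j'|\le C\,|r_i-r_j|\quad\text{for all }i,j. \tag{3}$$

Both $r_j$ and $r_j'$ are Lipschitz in $(t,x)$. Indeed, each has the form $x\,\psi(t,s(x))$ with $\psi$ holomorphic. Such a function is continuous, and for $x\neq0$ its partial derivatives $x\,\partial_t\psi$ and $\psi+s\,\partial_s\psi/N$ are bounded.

Since $f$ is real, complex conjugation permutes the roots. For fixed $x\neq0$ the roots are distinct and continuous in $t$, so $\overline{r_j}=r_i$ with $i$ independent of $t$. Applying (3) to this pair gives
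$$|\operatorname{Im}r_j'|\le C|\operatorname{Im}r_j|\le C|y-r_j|\qquad\text{for real }y. \tag{4}$$
This also holds at $x=0$, where $r_j'=0$.

**Step 3: the field.** Define
$$V=\partial_t+b\,\partial_y,\qquad b=\min_i\big(\operatorname{Re}r_i'+C|y-r_i|\big). \tag{5}$$
The function $b$ is a minimum of finitely many Lipschitz functions. So $V$ is Lipschitz, and it is nowhere zero.

Fix $j$. Taking $i=j$ in (5) gives $b\le\operatorname{Re}r_j'+C|y-r_j|$. On the other hand, (3) gives, for every $i$,
$$\operatorname{Re}r_i'+C|y-r_i|\ \ge\ \operatorname{Re}r_j'-C|r_i-r_j|+C|y-r_i|\ \ge\ \operatorname{Re}r_j'-C|y-r_j| .$$
Thus $|b-\operatorname{Re}r_j'|\le C|y-r_j|$. Together with (4), this yields
$$|V(y-r_j)|=|b-r_j'|\le2C|y-r_j| .$$

The field $V$ differentiates only in $t$ and $y$, and every factor in (2) is smooth in these variables. The Leibniz rule now gives
$$|Vf|\le\big(|Vu/u|+2mC\big)\,|f| ,$$
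and $Vu/u$ is bounded near $0$. ∎

## 4. Proof of Theorem 1

Let $\mathcal G$ be the set of points $p\in\mathcal N$ that are good for $U-U(p)$. By Lemma 1, all of them are unstable.

**$\mathcal G$ is open in $\mathcal N$.** For any $p\in M$,
$$\text{all critical points of }U\text{ near }p\text{ have the value }U(p). \tag{6}$$
Otherwise curve selection gives a curve from $p$ into $\{dU=0,\ (U-U(p))^2>0\}$. This is impossible, since $U$ is constant along a curve of critical points. Openness follows from (6), because goodness for a fixed function is an open condition.

**$\mathcal G$ is dense in $\mathcal N$.** Let $p\in\mathcal N$. Then $p$ lies in the closure of $\{U=U(p)\}\setminus\{p\}$. Curve selection gives a nonconstant analytic curve $\gamma$ in this level set with $\gamma(0)=p$.

For small $\sigma>0$ we have $\gamma'(\sigma)\neq0$, and $U\ge U(p)$ near $\gamma(\sigma)$. So these points $\gamma(\sigma)$ lie in $\mathcal N$. Near any one of them, choose analytic coordinates in which the curve is the $t$-axis. Lemma 2, applied to $f=U-U(p)$, gives points of $\mathcal G$ arbitrarily close to $\gamma(\sigma)$. Letting $\sigma\to0$ shows that $p\in\overline{\mathcal G}$. ∎

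## 5. Extension to all dimensions

We first solve the problem at finitely many points at a time. The following lemma uses Zariski's induction on discriminants; compare [PP].

**Lemma 3.** *Let $\mathcal F$ be a finite set of holomorphic functions of $(t,z)$ near $0\in\mathbb C\times\mathbb C^d$. After an arbitrarily small real shift of $t$, there are $C,\rho>0$ with the following property. For every $(t_1,z_1)$ near $0$ there is a holomorphic map $z(t)$, defined for $|t-t_1|<\rho$, such that*
$$z(t_1)=z_1,\qquad |z(t)|\le C|z_1|,\qquad |F(t,z(t))|\le C|F(t_1,z_1)|\quad(F\in\mathcal F).$$

*Proof.* Discard the functions that vanish identically, and induct on $d$. For $d=0$, shift $t$ so that every $F$ is a unit.

Let $d\ge1$. As in Step 1 above, a shift of $t$ and a linear change of $z=(x,y)\in\mathbb C^{d-1}\times\mathbb C$ make the product of the $F$ not identically zero on the $y$-axis. Add the function $y$ to $\mathcal F$. Each $F$ is now a unit times a monic polynomial in $y$.

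Let $P_0$ be the square-free part of the product of these polynomials, and let $\phi_i$ be its roots. Put
$$R(X)=\prod_{i\neq j}(X-\phi_i+\phi_j)=\sum_{k=0}^{\mu}e_k(t,x)X^{\mu-k}.$$
The $e_k$ are holomorphic. The coefficient $e_\mu$ is, up to sign, the discriminant of $P_0$, so $e_\mu\not\equiv0$. Apply the induction hypothesis to the $e_k$, obtaining maps $x(t)$. By Montel's theorem, it suffices to treat points $(t_1,x_1,y_1)$ with $e_\mu(t_1,x_1)\ne0$, with uniform constants.

By the Schwarz lemma, after decreasing $\rho$ uniformly,
$$|e_k(t,x(t))-e_k(t_1,x_1)|\le3^{-\mu}|e_k(t_1,x_1)| .$$
In particular, along $(t,x(t))$ the roots $\phi_i(t)$ remain distinct, and so are holomorphic in $t$.

Let $a_1,\dots,a_\mu$ be the roots of $R$ at $t_1$. For $X=\phi_i(t)-\phi_j(t)$ with $i\ne j$, comparing $R$ at $t$ and at $t_1$ gives
$$\prod_l|X-a_l|\le3^{-\mu}\sum_k|e_k(t_1,x_1)|\,|X|^{\mu-k}\le\prod_l\frac{|X|+|a_l|}{3}.$$
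Hence $|a_l|/2\le|X|\le2|a_l|$ for some $l$. So $|\phi_i(t)-\phi_j(t)|$ ranges over a connected subset of a union of $\mu$ intervals, each with endpoint ratio $4$. It follows that
$$|\phi_i(t)-\phi_j(t)|\le4^\mu|\phi_i(t_1)-\phi_j(t_1)| .$$

Choose $j$ so that $\phi_j(t_1)$ is a root nearest to $y_1$, and set $y(t)=y_1+\phi_j(t)-\phi_j(t_1)$. For every $i$ we have $|\phi_i(t_1)-\phi_j(t_1)|\le2|y_1-\phi_i(t_1)|$, and therefore
$$|y(t)-\phi_i(t)|\le(1+2\cdot4^\mu)\,|y_1-\phi_i(t_1)| .$$
One root is identically zero, so this bounds $|y(t)|$ by a multiple of $|y_1|$. Multiplying the inequalities over the roots of each $F$ gives the remaining bounds. ∎

We use two further published results, in this section only.

**Finiteness principle** (Brudnyi–Shvartsman [BS]; see also [PR, §1.1]). To each point $q$ of a metric space, assign an affine subspace $A(q)\subset\mathbb R^n$ of dimension less than $n$. Suppose that, for a fixed $C$, every set of at most $2^n$ points admits a $C$-Lipschitz selection $g(q)\in A(q)$. Then the whole space admits a Lipschitz selection.

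**Subanalytic sets** (Gabrielov, Hironaka; see [BM, vdD]). A set defined by a first-order formula in polynomials and analytic functions restricted to compact cubes is subanalytic. Curve selection holds for subanalytic sets.

**Lemma 4.** *Let $f$ be real analytic on an open subset of $\mathbb R^n$, and put $N=2^n$. A critical point $q_0$ of $f$ is good for $f$ if and only if the following holds.*

$(*)$ *There are $C>0$ and $v_0\neq0$ such that, for all $q_1,\dots,q_N$ within $1/C$ of $q_0$, there are $v_1,\dots,v_N\in\mathbb R^n$ with*
$$|v_i-v_j|\le C|q_i-q_j|,\qquad |df(q_i)v_i|\le C|f(q_i)|\qquad(0\le i,j\le N).$$

*Proof.* If $q_0$ is good, take $v_i=V(q_i)$.

Conversely, assume $(*)$. Let $Z$ consist of $q_0$ and the non-critical points within $1/C$ of $q_0$. Put $A(q_0)=\{v_0\}$ and $w(q_0)=0$. For the other points of $Z$, put
$$A(q)=\ker df(q),\qquad w(q)=|f(q)|/|df(q)| .$$
Give $Z$ the metric $|q-q'|+w(q)+w(q')$ for $q\neq q'$.

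For $q_i\in Z$, the vector $v_i$ in $(*)$ lies within $Cw(q_i)$ of $A(q_i)$. The orthogonal projections of the $v_i$ onto the $A(q_i)$ therefore form a $C$-Lipschitz selection. By the finiteness principle, there is a $K$-Lipschitz selection $g$ on all of $Z$, for some $K$.

Define $V$ componentwise by
$$V^k(q)=\inf_{q'\in Z}\big(g^k(q')+K|q-q'|+Kw(q')\big).$$
Then $|V^k-g^k|\le Kw$ on $Z$, and $V$ is Lipschitz for the Euclidean metric. Hence $V(q_0)=v_0\neq0$, and $|Vf|\le\sqrt n\,K|f|$ at the non-critical points near $q_0$. At critical points $Vf=0$. ∎

*Proof of Theorem 2.* We first show that every regular analytic arc of critical points of an analytic function $f$ contains a good point. Choose analytic coordinates in which the arc is the first axis.

On the space of complex tuples $(q_0,\dots,q_N)$, let $t$ be the first coordinate of $q_0$. Let $z$ consist of the other coordinates of $q_0$ and the differences $q_i-q_0$. Apply Lemma 3 to the functions $f(q_i)$, the coordinates of all the $q_i-q_j$, and the last $n-1$ coordinates of $q_0$.

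Take $q_0$ to be the shifted origin, and let $q_1,\dots,q_N$ be any nearby real points. We obtain holomorphic curves $q_i(t)$ with $q_i(0)=q_i$ and $q_0(t)=te_1$. By Cauchy's estimate, the vectors $v_i=\operatorname{Re}q_i'(0)$ satisfy $(*)$ with $v_0=e_1$. So $q_0$ is good, by Lemma 4.

Now fix $p\in M$ and put $f=U-U(p)$. Let $E$ be the set of critical points, in a small coordinate cube about $p$, that are not good for $f$. Condition $(*)$ is first-order, so $E$ is subanalytic. We have just shown that $E$ contains no regular analytic arc. By curve selection, $E$ does not accumulate at $p$.

By (6) and Lemma 1, every stable local minimum near $p$ lies in $E$. So the stable local minima have no accumulation point. Finally, $\mathcal N$ has no isolated points, by the curve selection argument in Section 4. Its unstable points therefore form an open dense subset. ∎

## References

- **[BM]** E. Bierstone, P. D. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.
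- **[BMP]** J. M. Burgos, E. Maderna, M. Paternain, *On the Lyapunov instability in Newtonian dynamics*, Nonlinearity 34 (2021), 6719–6726.
- **[BP]** J. M. Burgos, M. Paternain, *On the Lagrange–Dirichlet converse in dimension three*, arXiv:2208.01139.
- **[BP2]** J. M. Burgos, M. Paternain, *On the Lyapunov instability in Lagrangian dynamics*, Proc. Amer. Math. Soc. 150 (2022), 4335–4348.
- **[BS]** Yu. Brudnyi, P. Shvartsman, *Whitney's extension problem for multivariate $C^{1,\omega}$-functions*, Trans. Amer. Math. Soc. 353 (2001), 2487–2512.
- **[GH]** P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.
- **[LP]** M. Laloy, K. Peiffer, *On the instability of equilibrium when the potential has a non-strict local minimum*, Arch. Rational Mech. Anal. 78 (1982), 213–222.
- **[Ł]** S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965.
- **[Mc]** E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934), 837–842.
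- **[Mo]** T. Mostowski, *Lipschitz equisingularity*, Dissertationes Math. 243 (1985).
- **[Pa]** A. Parusiński, *Lipschitz stratification of subanalytic sets*, Ann. Sci. École Norm. Sup. 27 (1994), 661–696.
- **[PP]** A. Parusiński, L. Păunescu, *Arcwise analytic stratification, Whitney fibering conjecture and Zariski equisingularity*, arXiv:1503.00130.
- **[PR]** A. Parusiński, A. Rainer, *Definable Lipschitz selections for affine-set valued maps*, arXiv:2306.09155.
- **[PT]** F. Pham, B. Teissier, *Lipschitz fractions of a complex analytic algebra and Zariski saturation* (1969), arXiv:2006.10982.
- **[vdD]** L. van den Dries, *A generalization of the Tarski–Seidenberg theorem, and some nondefinability results*, Bull. Amer. Math. Soc. 15 (1986), 189–193.
- **[Y]** X. Yuan, *Zero-energy asymptotic motions and Arnold's instability problem*, arXiv:2611.19880.
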